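\documentclass[aps,prd,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\kah}{K\"ahler }
\newcommand{\vt}{\vartheta}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Helical Phase Inflation via Jacobi-Consistent Flux Compactifications: from Constant to Running Index}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how the complex index $\chi$ of helical phase inflation can arise from Type IIB compactifications with RR, NSNS and non-geometric $Q$-fluxes once the Jacobi identities are imposed. The index was proposed to come from a linear constraint with a complex coefficient between two \kah moduli. We prove that on any Calabi-Yau orientifold the constraints obtained at fixed complex structure have rational slopes, so that this mechanism gives only real $\chi$. We then classify the supersymmetric Minkowski vacua of the anisotropic $T^6/(\mathbb Z_2\times\mathbb Z_2)$ orientifold and find exactly one class with a complex index. In this class two \kah moduli lie on a hyperbola fixed by four flux invariants, and a complex structure modulus moves with them. We realize it with even integer fluxes that satisfy all Jacobi identities and whose tadpoles are cancelled by ordinary D3- and D7-branes. The index runs with the inflaton and takes every non-real value with $\re\chi<1$. At large volume the helix has a sub-Planckian radius and the potential has a power-law plateau, with $n_s\to1-3/(2N)$ or $1-4/(3N)$. Representative parameters give $n_s=0.970$--$0.974$ and $r=0.013$--$0.030$ at $N=60$.
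\end{abstract}

\maketitle

\section{Introduction}

Inflation \cite{inflation} requires a potential that stays flat over a long field range. In $N=1$ supergravity the factor $e^K$ tends to spoil this flatness, which is the $\eta$ problem. Helical phase inflation \cite{helical} avoids it by taking the inflaton to be the phase of a complex field $\Phi$, on which the \kah potential does not depend. As in natural inflation \cite{natural} the inflaton is a pseudo-Nambu-Goldstone boson, and as in axion monodromy \cite{monodromy} a long trajectory is obtained by winding many times.

Li, Li and Nanopoulos \cite{LLN} found that the superpotential
\be
W=a\frac{X}{\Phi}\left(\Phi^{\chi}-1\right) \label{Wold}
\ee
gives natural inflation for real $\chi$ and Starobinsky-like inflation for imaginary $\chi$. They obtained it from instanton couplings to two \kah moduli subject to a constraint
\be
T_1-\kappa T_2+\delta=0, \label{linear}
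\ee
with $\chi$ a real multiple of $\kappa$. They argued that supersymmetric Minkowski vacua with non-geometric $Q$-fluxes \cite{STW,ACFI} generically produce a complex $\kappa$. As they pointed out, their example does not satisfy the Jacobi identities of the fluxes. They expected a numerical scan to supply consistent examples, and left the distribution of $\chi$ as an open problem. A later study of the model \cite{Sabir} treats $\chi$ as a free parameter.

The data have also moved. Combined with Planck and DESI, the ACT measurement gives $n_s=0.9743\pm0.0034$ \cite{ACT}, and a combination including SPT gives $0.9728\pm0.0027$ \cite{SPT}. The values without DESI are lower. The tensor-to-scalar ratio obeys $r<0.036$ \cite{BK}. This has renewed interest in plateaus approached as an inverse power of the inflaton \cite{poly}, which have a larger $n_s$ than Starobinsky-like ones.

In this work we solve the flux problem of Ref.~\cite{LLN} analytically and derive the inflation model to which it leads. There are three results.
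\begin{enumerate}
\item On any Calabi-Yau orientifold, a constraint (\ref{linear}) obtained at fixed complex structure has rational $\kappa$. The proposed scan therefore cannot succeed.
\item On $T^6/(\mathbb Z_2\times\mathbb Z_2)$, with all 40 RR, NSNS and $Q$-fluxes allowed and the complex structure free to move, there is exactly one kind of constraint with a complex slope. It is a hyperbola, and it is realized by integer fluxes obeying all Jacobi identities and tadpole conditions.
\item The hyperbola gives helical phase inflation with a running complex index. With the moduli dependence of $K$ retained, the model has a sub-Planckian radius and a power-law plateau that reaches the tilt preferred by ACT.
\end{enumerate}

Flux vacua on this orientifold have been studied systematically for isotropic fluxes \cite{FGM,GW,dCGM,AMNR}. Kallosh, Linde, Wrase and Yamada \cite{KLWY} constructed consistent anisotropic vacua, using also S-dual $P$-fluxes, and lifted their flat directions to $\alpha$-attractors. Those flat directions are real linear relations among the moduli. Our first result uses the Bianchi identities in the same way as Plauschinn \cite{Plauschinn}, who excluded supersymmetric Minkowski vacua for $h^{2,1}_-=h^{1,1}$ and a flux matrix of maximal rank; see also Ref.~\cite{MPT}. For $H_3=0$ the $Q$-fluxes are T-dual to metric fluxes, and our problem overlaps with the study of vacua and invariant complex structures on twisted tori \cite{GMPT,FOU}. We are not aware of an earlier classification of the anisotropic vacua with $F_3$, $H_3$ and $Q$. Power-law plateaus \cite{poly} and the flattening of monodromy potentials by heavy fields \cite{flatten} are both known. What is new here is that the flux constraint determines the plateau.

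Section II presents the low-energy model and its predictions. Section III derives it from a microscopic superpotential by integrating out heavy fields. Section IV proves the statements about flux vacua, and Section V concludes.

\section{Helical Phase Inflation with a Running Index}

We set $M_P=1$ and write
\be
z\equiv\log\frac{\Phi}{\Lambda}=s+i\theta,\qquad s>0,
\ee
where $\Lambda>0$ is a constant and $\theta$ is the unwound phase of $\Phi$. The model derived below is, at large volume,
\be
K=\Phi\bar\Phi-3\log s+X\bar X-\zeta(X\bar X)^2,\qquad
W=mX\left(1-\frac{z_0}{z}\right). \label{model}
\ee
The \kah potential is independent of $\theta$, while $W$ has the phase monodromy $z\to z+2\pi i$. The term $-3\log s$ comes from three moduli that move with $\Phi$.

As usual for a stabilizer field \cite{stabilizer}, expanding the F-term potential about $X=0$ gives $m_X^2\geq4\zeta V\simeq12\zeta H^2$. We take $\zeta$ of order one and set $X=0$. Then
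\be
\begin{split}
\mathcal L&=-\mathcal G\left[(\partial s)^2+(\partial\theta)^2\right]-V,\qquad
V=|m|^2e^{\mathcal F}\,\frac{|z-z_0|^2}{|z|^2},\\
\mathcal F&=|\Phi|^2-3\log s,\qquad \mathcal G=\tfrac14\mathcal F''(s)=|\Phi|^2+\frac{3}{4s^2}.
\end{split}
\ee
The function $\mathcal F$ is strictly convex and has its minimum at the point $s_0$ where $|\Phi|^2=3/(2s_0)$. Any $s_0$ can be obtained by choosing $\Lambda$. As in Ref.~\cite{LLN}, we place the supersymmetric vacuum at the bottom of the radial valley, $z_0=s_0+i\theta_0$.

For $\theta\neq\theta_0$ the valley $\partial_sV=0$ is given by
\be
2|\Phi|^2=\frac3s+\frac{2s}{|z|^2}-\frac{2(s-s_0)}{|z-z_0|^2}. \label{valley}
\ee
There is no solution with $s\leq s_0$, since there $2|\Phi|^2\leq3/s$ while the last two terms have a positive sum. For $s>s_0$ the right side is below $5/s_0$. Along the entire valley, therefore,
\be
0<s-s_0<\frac12\log\frac53,\qquad |\Phi|^2<\frac{5}{2s_0}.
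\ee
We will see that $s_0$ is an instanton action. The radius of the helix is sub-Planckian for $s_0>5/2$ and decreases as $s_0^{-1/2}$, whereas it equals one in the model (\ref{Wold}).

On the plateau the radial mass is $m_s^2\simeq V\mathcal F''/(2\mathcal G)=2V\simeq6H^2$. A line of constant $s$ has geodesic curvature about $(2\mathcal G)^{-1/2}$, so the turning rate obeys $\omega^2/H^2\simeq\epsilon/\mathcal G\simeq2s_0\epsilon/3$, where $\epsilon=r/16$. This is of order $10^{-2}$ or less at horizon exit in all our examples, and a single-field description applies.

Define $\vt=\theta/s_0$ and $\vt_0=\theta_0/s_0$. We set $s=s_0$ in all rational functions of $s$. We keep the variation of $|\Phi|^2$ given by Eq.~(\ref{valley}), because $|\Phi|$ depends exponentially on $s$. This gives
\be
\mathcal L=-\frac12\,\frac{D}{1+\vt^2}\,(\partial\vt)^2-V_0\frac{(\vt-\vt_0)^2}{1+\vt^2}, \label{single}
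\ee
where
\be
D=\mu^2\vt^2+\nu^2,\qquad \mu^2=3s_0+\tfrac32,\qquad \nu^2=5s_0+\tfrac32 .
\ee
For $\vt-\vt_0\gtrsim1$ the neglected terms have relative order
\be
\frac{s-s_0}{s_0}\simeq\frac{1}{3s_0(1+\vt^2)},
\ee
which is at most about two percent at horizon exit below. They grow to order $1/s_0$ near the end of inflation, where they shift $N$ by an amount of order one.

\subsection*{Interpolation between Two Power-Law Plateaus}

By reflecting $\theta$ we may take $\vt_0\geq0$. We consider the side $\vt>\vt_0$, where the potential rises monotonically. At first order in slow roll, Eq.~(\ref{single}) gives
\be
N=\int_{\vt_e}^{\vt_*}\frac{(\vt-\vt_0)\,D}{2(1+\vt_0\vt)}\,d\vt,\qquad
r=16\epsilon=\frac{32\,(1+\vt_0\vt)^2}{(\vt-\vt_0)^2(1+\vt^2)\,D}, \label{Nr}
\ee
with $\epsilon(\vt_e)=1$. The tilt $1-n_s=d\log(V/\epsilon)/dN$ is
\be
1-n_s=\frac{2(1+\vt_0\vt)}{(\vt-\vt_0)\,D}
\left[\frac{4}{\vt-\vt_0}+\frac{2\mu^2\vt}{D}-\frac{2\vt_0}{1+\vt_0\vt}\right]. \label{ns}
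\ee
Both observables are evaluated at $\vt=\vt_*$, and $V_0$ is fixed by the scalar amplitude. At large $N$,
\be
\begin{aligned}
\vt_0=0:&\qquad n_s\simeq1-\frac{3}{2N},&\qquad r&\simeq\frac{\sqrt2\,\mu}{N^{3/2}},\\
\vt_0>0:&\qquad n_s\simeq1-\frac{4}{3N},&\qquad r&\simeq\frac{32\,(\mu\vt_0)^{2/3}}{(6N)^{4/3}}.
\end{aligned} \label{largeN}
\ee
These are the familiar values for plateaus approached as $\phi^{-2}$ and $\phi^{-1}$ in the canonical field \cite{poly}. The corrections at $N=60$ are not negligible, so Table~\ref{tab} uses the full expressions (\ref{Nr}) and (\ref{ns}), in which the integral is elementary.

\begin{table}[h]
\centering
\begin{tabular}{cc|cc|cc}
\hline\hline
~$s_0$~ & ~$\vt_0$~ & ~~$\vt_e$~~ & ~~$\vt_*$~~ & ~~~$n_s$~~~ & ~~~$r$~~~\\
\hline
3 & 0 & 0.32 & 2.32 & 0.972 & 0.013\\
5 & 0 & 0.26 & 2.01 & 0.971 & 0.017\\
10 & 0 & 0.19 & 1.62 & 0.970 & 0.025\\
3 & 0.5 & 0.82 & 3.17 & 0.974 & 0.022\\
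5 & 0.5 & 0.76 & 2.76 & 0.973 & 0.027\\
3 & 1 & 1.33 & 3.95 & 0.974 & 0.030\\
\hline\hline
\end{tabular}
\caption{Slow-roll predictions of the model (\ref{single}) at $N=60$.}\label{tab}
\end{table}

For comparison, a constant imaginary index gives $V\propto(1-e^{-c\phi})^2$ and $n_s\simeq1-2/N$. At $N=60$ the slow-roll formulas of Ref.~\cite{Sabir} give $(n_s,r)=(0.969,0.013)$, $(0.970,0.023)$ and $(0.970,0.030)$ for $c^2=0.12$, $0.05$ and $0.033$. At equal $r$, the entries of Table~\ref{tab} with $s_0\leq5$ have $n_s$ higher by $0.002$ to $0.004$, and they lie within one standard deviation of the ACT value. The gain is about one current standard deviation. Taking $N=55$ lowers $n_s$ by roughly $0.003$ in both models.

\section{Global $U(1)$ Symmetry and Its Breaking by Flux}

We now derive the model (\ref{model}). All moduli take values in the upper half-plane. They differ from those of Ref.~\cite{LLN} by a common factor of $i$, which does not affect $\kappa$. The seven moduli $S,T_k,U_k$ have the tree-level \kah potential (\ref{KW}) below. The matter fields $\Phi,Y,Y_0,Y_3,X$ have minimal kinetic terms, apart from the quartic term in $X$. The superpotential is
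\be
\begin{split}
W={}&W_{\rm flux}+hY\left(\Phi e^{i\beta T_2}-\Lambda\right)+h_XX\left(\Phi e^{i\beta T_1}-\Lambda'\right)\\
&+h_0Y_0\left(e^{i\beta_0S}-\sigma_0\right)+h_3Y_3\left(e^{i\beta_3T_3}-\sigma_3\right),
\end{split} \label{micro}
\ee
where
\be
\begin{split}
W_{\rm flux}&=2g_1\,(T_1+T_2-U_3)+2g_2\left[U_3(T_1-T_2)+C\right],\\
g_1&=U_1-U_2,\qquad g_2=1+U_1U_2 .
\end{split} \label{Wflux}
\ee
The non-perturbative terms are of the type used in Ref.~\cite{LLN}. As there, their coefficients are free constants. The fluxes in $W_{\rm flux}$ are shown in Section IV to be consistent for $C=1$. We keep $C>0$ explicit in order to follow its role.

The \kah potential and all matter couplings are invariant under
\be
\Phi\to e^{i\alpha}\Phi,\qquad T_{1,2}\to T_{1,2}-\frac{\alpha}{\beta},\qquad U_3\to U_3-\frac{2\alpha}{\beta}. \label{U1}
\ee
Only the flux term proportional to $g_2$ breaks this $U(1)$.

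The functions $g_1,g_2$ are local coordinates around $U_1=U_2=i$, and $W$ is linear in $g_1,g_2,Y,Y_0,Y_3,X$. Consider first $h_X=0$. There is then a curve of supersymmetric Minkowski vacua on which $g_1=g_2=Y=Y_0=Y_3=0$, the moduli $S$ and $T_3$ are fixed, and
\be
U_3=T_1+T_2,\qquad T_1^2=T_2^2-C,\qquad \Phi=\Lambda e^{-i\beta T_2}. \label{locus}
\ee
The Jacobian of the two flux constraints with respect to $(T_1,U_3)$ is proportional to $T_1-T_2+U_3=2T_1$, which never vanishes. The other three constraints are non-degenerate in $\Phi$, $S$ and $T_3$. Hence ten chiral multiplets have supersymmetric masses everywhere on the curve, and only $X$ and the coordinate along the curve are light.

These masses $M$ do not depend on $h_X$, while $H\propto h_X$. We take the couplings such that $H\ll M$. The heavy fields are then integrated out by substituting Eq.~(\ref{locus}) into $K$ and $W$, up to corrections suppressed by the heavy scale \cite{BGS}. Let $\Delta=T_1-T_2=-C/U_3$, and write $\Lambda'/\Lambda=e^{i\beta\Delta_0}$ with $\Delta_0$ the value of $\Delta$ at a chosen point $\Phi_0$ of the curve. Up to a constant in $K$, we obtain
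\be
\begin{split}
K&=\Phi\bar\Phi-\log\left[\im T_1\,\im T_2\,\im(T_1+T_2)\right]+X\bar X-\zeta(X\bar X)^2,\\
W&=h_X\Lambda'X\left(e^{i\beta(\Delta-\Delta_0)}-1\right)
=h_X\Lambda'X\left[\exp\left(\int_{\Phi_0}^{\Phi}\chi\,d\log\Phi\right)-1\right].
\end{split} \label{eff}
\ee
The index is
\be
\chi=-\frac{d\Delta}{dT_2}=1-\kappa,\qquad \kappa\equiv\frac{dT_1}{dT_2}=\frac{T_2}{T_1}. \label{index}
\ee
For constant $\chi$ the bracket would be $(\Phi/\Phi_0)^\chi-1$, as in Eq.~(\ref{Wold}). The prefactor $1/\Phi$ of that model is not needed, because the moduli in $e^K$ already keep $|\Phi|$ away from zero. Since $d\kappa/dT_2=(1-\kappa^2)/T_1$, the index runs according to
\be
\frac{d\chi}{d\log\Phi}=\frac{\chi(2-\chi)}{i\beta T_1}. \label{running}
\ee

The large-volume limit is $\beta\to0$ at fixed $z=-i\beta T_2$. Here $s=\beta\im T_2$ is the instanton action. In this limit $T_1\simeq T_2\simeq U_3/2$, and
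\be
i\beta\Delta\simeq-\frac{\beta^2C}{2z},\qquad \chi\simeq\frac{\beta^2C}{2z^2}.
\ee
Equation (\ref{eff}) then reduces to the model (\ref{model}), with $m\propto h_X\Lambda'\beta^2C/(2z_0)$ and with relative corrections of order $\beta^2C/s_0$. A vacuum in this regime requires $\Lambda'/\Lambda\simeq1-\beta^2C/(2z_0)$. For $s_0=5$, $\im T_2=10$ and $C=1$, this is an adjustment at the level of a few percent. Along the valley $\arg\chi\simeq-2\arctan\vt$, so the index is real at $\vt=0$ and imaginary at $\vt=1$.

The symmetry (\ref{U1}) explains the plateau. For $C=0$ the constraint is $T_1=T_2$, and the $U(1)$ is exact in the low-energy theory. For $C\neq0$ it is broken only through $\Delta$, which decays as $1/\theta$. On the curve (\ref{locus}), any additional holomorphic $U(1)$-invariant coupling linear in $X$ is a function of $\Delta$. At large volume $\Delta$ is small, and the terms up to first order in $\Delta$ again give the superpotential (\ref{model}).

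\section{Moduli Constraints from the Jacobi Identities}

We now determine the constraints that the fluxes can impose. A vacuum always means a solution of $W=\partial W=0$ in the interior of moduli space, where $W$ is the flux superpotential. We include $F_3$, $H_3$ and $Q$, and assume that there are no NS5-branes or their T-duals.

\subsection{Calabi-Yau Orientifolds at Fixed Complex Structure}

For an O3/O7 orientifold the superpotential and the NSNS Bianchi identities include \cite{MPT,Plauschinn}
\be
W=\int\Omega\wedge\Big(F_3+\sum_at_a\Xi_a\Big),\qquad \int\Xi_a\wedge\Xi_b=0. \label{CY}
\ee
The $t_a$ are the axio-dilaton and the \kah moduli. The $\Xi_a\in H^3_-$ are integral classes built from $H_3$ and its T-duals.

Suppose that $t$ and $t+v$ are vacua with the same complex structure, and let $\Xi_v=\sum_av_a\Xi_a$. The equations $\partial_{t_a}W=0$ say that no $\Xi_a$ has a $(0,3)$ component. Since the $\Xi_a$ are real, they have no $(3,0)$ component either. The difference of the complex structure equations at the two vacua says that $\Xi_v$ has no $(1,2)$ component. Hence $\Xi_v$ is of type $(2,1)$, the Hodge star acts on it as $\pm i$, and
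\be
\int\Xi_v\wedge*\overline{\Xi_v}=\mp i\sum_{a,b}v_a\bar v_b\int\Xi_a\wedge\Xi_b=0 .
\ee
Therefore $\Xi_v=0$. Conversely, a shift with $\Xi_v=0$ leaves $W$ unchanged. We have proved the following.

\emph{At fixed complex structure, the vacua form the physical part of an affine space whose direction is the kernel of the integer matrix $\Xi$.}

This kernel has a rational basis. If Eq.~(\ref{linear}) holds on the affine space and $T_2$ is not constant, some rational $v$ in the kernel has $v_2\neq0$, and so $\kappa=v_1/v_2$ is rational. The argument uses neither the \kah potential nor a large complex structure limit.

In the toy model of Ref.~\cite{LLN}, $T_1$ and $T_2$ multiply $b\,(U_2-U_3)$ and $\tilde b\,U_1(U_2-U_3)$, up to phases. This gives $|\int\Xi_1\wedge\Xi_2|=2|b\tilde b|$. The violation involves only the two fluxes that generate $\kappa$, so no change of the other fluxes can repair it. A complex slope requires the complex structure to move along the flat direction.

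\subsection{Jacobi Identities on the Anisotropic Torus}

For the untwisted sector of $T^6/(\mathbb Z_2\times\mathbb Z_2)$, with $t_0=S$ and $t_k=T_k$, one has \cite{ACFI,FGM}
\be
K=-\sum_{a=0}^3\log\im t_a-\sum_{l=1}^3\log\im U_l,\qquad
W=P_F(U)+\sum_{a=0}^3t_aP_a(U). \label{KW}
\ee
Each $P$ is a real polynomial of degree at most one in each $U_l$. Their 40 coefficients are the fluxes. Let $P[J]$ be the coefficient of $\prod_{l\in J}U_l$. The tadpole conditions, Eqs.~(2.30) and (2.33) of Ref.~\cite{FGM}, read
\be
\mathcal N_a\equiv\sum_{J\subset\{1,2,3\}}(-1)^{|J|}P_F[J]\,P_a[J^c]=32-n_a, \label{tadpole}
\ee
where $n_0$ and $n_k$ count the D3- and D7$_k$-branes, including images.

The Jacobi identities $QQ=0$ and $QH_3=0$ are equivalent to $\mathcal D^2=0$ for $\mathcal D=H_3\wedge{}+Q\,\bullet$ \cite{STW,FGM}. We first put them in a convenient form. On the $l$th two-torus, with coframe $\eta_l^{1},\eta_l^2$, let $e_l^\alpha=\eta^\alpha_l\wedge$. Let $\iota_l^\alpha$ be the contraction that maps $\eta_l^1\wedge\eta_l^2$ to $\eta_l^\alpha$. The only nonzero anticommutators are $\{e_l^\alpha,\iota_l^\beta\}=\epsilon^{\alpha\beta}$. The orbifold projection leaves
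\be
\mathcal D=p^0_{\alpha\beta\gamma}e_1^\alpha e_2^\beta e_3^\gamma
+p^1_{\alpha\beta\gamma}e_1^\alpha\iota_2^\beta\iota_3^\gamma
+p^2_{\alpha\beta\gamma}\iota_1^\alpha e_2^\beta\iota_3^\gamma
+p^3_{\alpha\beta\gamma}\iota_1^\alpha\iota_2^\beta e_3^\gamma\equiv\sum_a\mathcal D_a .
\ee
Regarding $p^a$ as a three-form, $P_a=\pm\int\Omega\wedge p^a$.

Each $\mathcal D_a$ is odd in a set of anticommuting operators and squares to zero. A direct reordering gives
\be
\{\mathcal D_0,\mathcal D_1\}=e_1^1e_1^2\;\epsilon^{\alpha\alpha'}p^0_{\alpha\beta\gamma}\,p^1_{\alpha'\beta'\gamma'}
\left(\epsilon^{\beta\beta'}\epsilon^{\gamma\gamma'}-\epsilon^{\gamma\gamma'}e_2^\beta\iota_2^{\beta'}-\epsilon^{\beta\beta'}e_3^\gamma\iota_3^{\gamma'}\right),
\ee
and the other five anticommutators have the same form. Each changes the form degree on one torus by $\pm2$, with a different torus or sign in each case. They must therefore vanish separately. In the one displayed, the coefficients of $e_2\iota_2$ and $e_3\iota_3$ must vanish, and the first term then vanishes as their trace.

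Assign to each pair of indices the torus $l(0k)=k$ and $l(ij)=k$, where $\{i,j,k\}=\{1,2,3\}$. For polynomials in two variables define
\be
[c_0+c_1x+c_2y+c_3xy,\;c_0'+c_1'x+c_2'y+c_3'xy]_{xy}=c_0c_3'+c_3c_0'-c_1c_2'-c_2c_1' .
\ee
The Jacobi identities are then
\be
\big[P_a|_{U_j=u},\,P_b|_{U_j=u'}\big]_{U_lU_k}=0\quad\text{for all }u,u', \label{jacobi}
\ee
for every pair $a\neq b$, with $l=l(ab)$ and both orderings of the other two indices $j,k$. These are 48 bilinear equations.

Equations (\ref{jacobi}) are invariant under M\"obius transformations of each $U_l$, under real shifts of the $t_a$, and under permutations of the $t_a$ accompanied by the induced permutations of the $U_l$. We use these transformations, with real M\"obius maps, to find normal forms. They do not preserve integrality, but they change a constraint on the $t_a$ only by real shifts and relabeling.

\subsection{Classification of the Supersymmetric Minkowski Vacua}

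If at most one $P_a$ is nonzero, $W$ cannot relate two of the $t_a$. Otherwise we prove that, \emph{near any vacuum of fluxes obeying Eq.~(\ref{jacobi}), one of the following holds.}
\begin{enumerate}
\item[(i)] \emph{The allowed values of the $t_a$ form an open part of an affine space defined by real equations.}
\item[(ii)] \emph{All the $U_l$, and all the $t_a$ that appear in $W$, are fixed.}
\item[(iii)] \emph{Exactly two of the $t_a$ appear in $W$, and up to the above transformations}
\be
W=g_1\,(k_1T_1+k_2T_2-AU_3)+g_2\left[U_3(k_1T_1-k_2T_2)+B\right], \label{normal}
\ee
\emph{with $k_1,k_2,A>0$ and $B$ real. The \kah moduli obey $k_1^2T_1^2-k_2^2T_2^2=-AB$.}
\end{enumerate}

We move the vacuum to $U_l=i$ and $t_a=iy_a$, with $y_a>0$, and introduce disc coordinates
\be
U_l=i\,\frac{1+w_l}{1-w_l},\qquad \hat P(w)=i\prod_l(1-w_l)\,P(U).
\ee
Reality of $P$ is equivalent to $\hat P[J^c]=\overline{\hat P[J]}$. All five polynomials vanish at the vacuum, so each is described by a complex three-vector:
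\be
\hat P_a=q_{a1}w_1+q_{a2}w_2+q_{a3}w_3+\bar q_{a1}w_2w_3+\bar q_{a2}w_1w_3+\bar q_{a3}w_1w_2 . \label{qform}
\ee
Let $f$ be the vector of $\hat P_F$. The remaining vacuum equations give
\be
f=-i\sum_ay_aq_a . \label{fsol}
\ee

Take two nonzero vectors $q=q_a$ and $q'=q_b$, say with $l(ab)=3$. Inserting Eq.~(\ref{qform}) into Eq.~(\ref{jacobi}) gives
\be
\begin{aligned}
q_2q_3'+q_3q_2'&=0,&\qquad q_1\bar q_1'&=\bar q_2q_2'+\bar q_3q_3',\\
q_1q_3'+q_3q_1'&=0,&\qquad q_2\bar q_2'&=\bar q_1q_1'+\bar q_3q_3',
\end{aligned}
\ee
and their conjugates. By the left column, $q_3$ and $q_3'$ are both zero or both nonzero. Adding one equation of the right column to the conjugate of the other gives $\re(\bar q_3q_3')=0$. The pair is therefore of one of two kinds:
\begin{align}
\text{first kind:}&\qquad q'=i\rho\,(-q_1,-q_2,q_3),\quad |q_3|^2=|q_1|^2+|q_2|^2,\quad \rho\in\mathbb R\setminus\{0\}; \label{first}\\
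\text{second kind:}&\qquad q_3=q_3'=0,\quad q_1\bar q_1'=\bar q_2q_2' . \label{second}
\end{align}
For other values of $l(ab)$ the indices are permuted.

We will use one more observation. In disc coordinates $g_1$ and $g_2$ are proportional to $w_1-w_2$ and $w_1+w_2$. Hence, if $q_{a3}=0$ for all $a$, then $f_3=0$ by Eq.~(\ref{fsol}), and
\be
P_a,\;P_F\in\operatorname{span}_{\mathbb R}\{g_1,\;g_2,\;U_3g_1,\;U_3g_2\}. \label{span}
\ee
Call a nonzero vector \emph{split} if one component vanishes and the other two have equal modulus. There are three cases.

\medskip\noindent\textit{Case 1: some vector is split.} Say $q=(q_1,q_2,0)$ with $|q_1|=|q_2|$. Its polynomial factorizes as
\be
\hat P=(q_1w_1+q_2w_2)(1+\lambda w_3),\qquad \lambda=\bar q_1/q_2,\qquad|\lambda|=1 .
\ee
Any other nonzero $q'$ is split with the same $\lambda$. If the pair has $l=3$, this follows from Eq.~(\ref{second}), which gives $\bar q_1'/q_2'=\bar q_2/q_1=\lambda$. If it has $l=1$ or $2$, it is of the first kind, and $q'=\pm i\rho\,(q_1,-q_2,0)$.

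We rotate $w_3$ so that $\lambda=-1$, which makes every $P_a$ independent of $U_3$. By Eq.~(\ref{span}), $W=g_1L_1+g_2L_2$, where $L_1,L_2$ are real affine functions of $(t,U_3)$.

If the $P_a$ span both $g_1$ and $g_2$, the vacuum equations are $g_1=g_2=L_1=L_2=0$. If they span one combination, we change the basis $g_1,g_2$ so that $L_2$ is independent of $t$. Then $L_2$ is a real affine function of $U_3$ that vanishes at $U_3=i$, so it vanishes identically. The vacuum equations are now $g_1=L_1=0$. In both situations $(t,U_3)$ obeys only real affine equations, and eliminating $U_3$ gives (i).

\medskip\noindent\textit{Case 2: no vector is split, and some pair is of the first kind.} In Eq.~(\ref{first}) we now have $|q_3|>|q_1|>0$ and $|q_3|>|q_2|>0$. A third nonzero vector would form with $q$ a pair with $l\neq3$. That pair would be of the first kind and would require $|q_l|\geq|q_3|$, which is impossible. Only $P_a$ and $P_b$ are therefore nonzero.

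Define $\mathcal A=q_1w_1+q_2w_2+\bar q_3w_1w_2$ and $\mathcal B=q_3+\bar q_1w_2+\bar q_2w_1$. Equations (\ref{first}) and (\ref{fsol}) give
\be
\begin{split}
\hat P_a&=\mathcal A+w_3\mathcal B,\qquad \hat P_b=i\rho\,(-\mathcal A+w_3\mathcal B),\\
\hat P_F\big|_{w_3=0}&=-i(y_a-i\rho y_b)\,(\mathcal A-2\bar q_3w_1w_2).
\end{split}
\ee
Near $w=0$ we have $\mathcal B\neq0$. The vanishing of the three polynomials then forces $w_3=\mathcal A=w_1w_2=0$, and hence $w=0$. At this point the equations for the $t$'s are
\be
\sum_c(t_c-iy_c)\,q_c=0 . \label{tfix}
\ee
Since $q$ and $q'$ are linearly independent over $\mathbb C$, both $t_a$ and $t_b$ are fixed. This is (ii).

\medskip\noindent\textit{Case 3: no vector is split, and all pairs are of the second kind.} The component $l(ab)$ of $q_a$ vanishes whenever $q_a$ and $q_b$ are both nonzero. Four nonzero vectors are thus impossible. If there are three, they lie along the three coordinate axes. The equations $\hat P_a=0$ then have independent differentials and force $w=0$ locally, and Eq.~(\ref{tfix}) fixes the three $t$'s. This is again (ii).

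If there are two, we label their moduli $T_1,T_2$, so that $l=3$ and Eq.~(\ref{span}) holds. We have
\be
\hat P_1=w_1(q_1+\bar q_2w_3)+w_2(q_2+\bar q_1w_3),\qquad |q_1|\neq|q_2| .
\ee
Exchanging $U_1$ and $U_2$ if necessary, we take $|q_1|<|q_2|$. The coefficient of $w_1$ vanishes at a point inside the $w_3$ disc, which we move to the origin. This step preserves Eqs.~(\ref{qform}), (\ref{second}) and (\ref{span}). Now $q=(0,q_2,0)$, and Eq.~(\ref{second}) gives $q'=(q_1',0,0)$.

Rotations $w_l\to e^{i\varphi_l}w_l$ multiply $q_2$ by $e^{i(\varphi_2-\varphi_1-\varphi_3)/2}$ and $q_1'$ by $e^{i(\varphi_1-\varphi_2-\varphi_3)/2}$. We can therefore set $q_2=4k_1>0$ and $q_1'=-4k_2<0$. In the variables $U$ this reads
\be
P_1=k_1(g_1+U_3g_2),\qquad P_2=k_2(g_1-U_3g_2).
\ee
Real shifts of $T_1,T_2$ remove the $g_1$ and $U_3g_2$ terms of $P_F$, leaving $P_F=-AU_3g_1+Bg_2$. This is the normal form (\ref{normal}).

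Its equations $\partial_{T_1}W=\partial_{T_2}W=0$ give $g_1=g_2=0$, that is, $U_1=U_2=i$. The equations for $U_1,U_2$ then give
\be
k_1T_1+k_2T_2=AU_3,\qquad k_1T_1-k_2T_2=-\frac{B}{U_3},
\ee
and $W=\partial_{U_3}W=0$ follows. The first relation requires $A>0$, and the product of the two is the curve stated in (iii). This completes the classification.

\medskip
It follows that a constant non-real $\kappa$ does not occur on this orientifold, even when the complex structure moves. Two moduli are related with a non-real slope only in class (iii) with $B\neq0$.

\subsection{An Explicit Vacuum and the Distribution of the Index}

The superpotential (\ref{Wflux}) with $C=1$ is the normal form with $k_1=k_2=A=B=2$. Its fluxes are $P_0=P_3=0$ and
\be
\begin{split}
P_1&=2\,(U_1-U_2+U_3+U_1U_2U_3),\\
P_2&=2\,(U_1-U_2-U_3-U_1U_2U_3),\\
P_F&=2\,(1+U_1U_2-U_1U_3+U_2U_3).
\end{split}
\ee
They are even integers, which is the quantization rule of Ref.~\cite{FGM}.

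Only the pair $(P_1,P_2)$ enters Eq.~(\ref{jacobi}). For $j=1$ the coefficients $(c_0,c_1,c_2,c_3)$ are $2(u,-1,1,u)$ and $2(u',-1,-1,-u')$. For $j=2$ they are $2(-u,1,1,u)$ and $2(-u',1,-1,-u')$. Both brackets vanish, so all Jacobi identities hold. Equation (\ref{tadpole}) gives
\be
(\mathcal N_0,\mathcal N_1,\mathcal N_2,\mathcal N_3)=(0,16,0,0),\qquad (n_0,n_1,n_2,n_3)=(32,16,32,32).
\ee
The tadpoles are thus cancelled by ordinary D3- and D7-branes.

We can also describe all the curves that arise. For the general normal form,
\be
\mathcal N_1=2k_1(A+B),\qquad \mathcal N_2=2k_2(A-B),\qquad \operatorname{Det}P_a=-4k_a^4 .
\ee
Here $\operatorname{Det}P$ is Cayley's hyperdeterminant, the discriminant of the quadratic polynomial $\frac12[P,P]_{U_2U_3}$ in $U_1$. These four quantities are invariant under $SL(2,\mathbb R)^3$ and under real shifts, so they can be computed in the original integral basis. Up to real shifts of $T_1,T_2$, the constraint is
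\be
k_1^2T_1^2+\frac{\mathcal N_1^2}{16k_1^2}=k_2^2T_2^2+\frac{\mathcal N_2^2}{16k_2^2}.
\ee
The possible constraints with a complex slope therefore form a discrete family, labelled by two tadpoles and two hyperdeterminants.

Along each curve the index varies continuously. On the curve (\ref{locus}), with $\xi=U_3^2/C$,
\be
T_{1,2}=\frac12\left(U_3\mp\frac{C}{U_3}\right),\qquad \kappa=\frac{\xi+1}{\xi-1}.
\ee
The physical region is $\im U_3>0$, $|U_3|^2>C$. It maps one-to-one onto the region $|\xi|>1$ with the ray $\xi>1$ removed, and hence onto $\re\kappa>0$ with the ray $\kappa\geq1$ removed. By Eq.~(\ref{index}), the index takes each value in
\be
\{\chi:\ \re\chi<1\}\setminus(-\infty,0]
\ee
exactly once. The ratio $\Lambda'/\Lambda$ can place a supersymmetric vacuum at any of these points. A single set of consistent fluxes thus supplies, as local values, the small real indices of natural inflation, the imaginary indices of Starobinsky-like inflation and those in between.

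The index also fixes the volume, since $T_1^2=-C/[\chi(2-\chi)]$. An index of order one occurs at $|T_1|\sim\sqrt C$, where the tree-level \kah potential is not reliable for $C=1$. This is why the predictions of Section II were derived at large volume.

\section{Conclusions}

We have settled how RR, NSNS and $Q$-fluxes can generate the complex index of helical phase inflation. At fixed complex structure the Bianchi identities force every linear constraint to have a rational slope, on any Calabi-Yau orientifold. On the anisotropic torus the only constraint with a complex slope is a hyperbola. It is realized by small integer fluxes that satisfy all Jacobi identities and tadpole conditions.

The hyperbola replaces the constant index by a running one. The same flux that makes the index complex breaks the $U(1)$ symmetry, by an amount that decays as the inverse of the unwound phase. The resulting plateau is a power law, the radius of the helix is sub-Planckian, and the spectral index can reach $0.974$ with $r$ below the present bound. All the examples in Table~\ref{tab} have $r>0.01$, so a modest improvement of the B-mode limit will test them.

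These results hold in the four-dimensional effective supergravity, as does the proposal of Ref.~\cite{LLN}. We have not constructed a ten-dimensional solution or shown that the flux-induced masses lie below the Kaluza-Klein and winding scales. Twisted and open-string moduli are not included, and the twisted sector may impose stronger flux quantization conditions. The matter couplings in Eq.~(\ref{micro}) are assumed rather than derived from a brane configuration. Finally, the classification does not cover S-dual $P$-fluxes, and it would be interesting to know whether they allow further curves.

\end{document}
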